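\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title[Pseudo-characters modulo $t^N$]{Pseudo-characters modulo $t^N$ and
obstructions to deforming characters in $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $n$-dimensional pseudo-character of any group, with values in
$\C[t]/(t^N)$, is congruent modulo $t^k$ to the trace of a representation as
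soon as $N\geqslant n^2(n+3)k$. The result holds over every complete discrete
valuation ring whose residue field is algebraically closed of characteristic
$0$ or $p>n^2+1$, with no hypothesis on the residual representation.

It follows that the universal obstructions to deforming the trivial character in
$\GL_n(\C)$ stop at an order polynomial in $n$. We also show that the constant
$n^2(n+3)$ cannot be lowered below $n$.
\end{abstract}
\maketitle

\section{Introduction}

The trace of an $n$-dimensional representation satisfies an identity of
Frobenius, which expresses the vanishing of the $(n+1)$-th exterior power. To
write it down, consider an algebra $R$ and a linear map $\tau$ from $R$ to a
commutative ring, which is {\em central}: $\tau(xy)=\tau(yx)$. For
$\sigma\in\Sy_r$, let $\tau^\sigma(x_1,\ldots,x_r)$ be the product of the
quantities $\tau(x_ix_{\sigma(i)}x_{\sigma^2(i)}\cdots)$ over the cycles of
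$\sigma$, and set $\Phi_r=\sum_{\sigma\in\Sy_r}\epsilon(\sigma)\tau^\sigma$. The
map $\tau$ is a {\em pseudo-character of dimension $n$} if
\begin{equation}\label{eq:Frobenius}
\tau(1)=n\quad\text{and}\quad \Phi_{n+1}(x_0,\ldots,x_n)=0
\quad\text{for all }x_0,\ldots,x_n\in R.
\end{equation}
A pseudo-character of a group is a pseudo-character of its group algebra.

Over an algebraically closed field in which $n!\neq0$, every solution
of~\eqref{eq:Frobenius} is the trace of a semisimple representation
(see~\cite{Procesi87,Taylor,Rouquier}). Over $\C[t]/(t^N)$ or $\Z/p^N\Z$ this is
false. These two rings matter: the first one carries the jets of character
varieties, and the second one carries congruences between Galois
representations. The purpose of this article is to show that the statement
becomes true again at the cost of a loss of precision, which is controlled by $n$
alone.

\subsection{Lifting pseudo-characters}

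We fix a complete discrete valuation ring $\OO$ with uniformizer $t$. We assume
that its residue field $\kappa$ is algebraically closed, of characteristic $0$
or $p>n^2+1$. Let $R$ be any $\OO$-algebra, associative and with unit, and let
$T\colon R\to\OO/(t^N)$ be an $\OO$-linear pseudo-character of dimension $n$.
Its reduction modulo $t$ is the trace of a semisimple representation. We denote
by $\alpha_1,\alpha_2,\ldots$ the multiplicities of its irreducible
constituents, and we set
\[ a=\max_i\alpha_i,\qquad b=\sum_i\alpha_i^2,\qquad C=(a+3)\,b. \]
In all cases $C\leqslant n^2(n+3)$.

\begin{theorem}\label{theo:main}
  Let $k\geqslant1$ be an integer. If $N\geqslant Ck$, then there exists a
  morphism of $\OO$-algebras $\rho\colon R\to M_n(\OO/(t^k))$ such that
  \[ \tr\rho(x)\equiv T(x)\pmod{t^k}\quad\text{for all }x\in R. \]
\end{theorem}

Note that $R$ need not be finitely generated, and that no ramified extension of
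$\OO$ appears in the conclusion. The loss of precision cannot be avoided, and it
has to grow with $n$.

\begin{proposition}\label{prop:lower}
  For all $n,k\geqslant2$, the free group of rank $n^2+1$ has a pseudo-character
  of dimension $n$ with values in $\OO/(t^{n(k-1)})$, equal to the constant $n$
  modulo $t$, whose reduction modulo $t^k$ is not the trace of a representation
  in $\GL_n(\OO/(t^k))$.
\end{proposition}

Let us compare with earlier work. If the residual representation is irreducible,
Nyssen~\cite{Nyssen} and Rouquier~\cite{Rouquier} proved that $T$ itself is a
trace. If it is multiplicity free ($a=1$), Bella\"iche and
Chenevier~\cite[Chap.~1]{BC} described $R/\ker T$ as a generalized matrix
algebra. Much less is known in the presence of multiplicities; see
Ophir and Weiss~\cite{OW} for the related question of reducibility modulo $t^N$
in dimension~$2$. In characteristic zero, Procesi~\cite{Procesi87} realizes any
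pseudo-character as a trace, but over a larger commutative ring. Finally, for one
given finitely generated group and $\OO=\C[[t]]$, the existence of {\em some}
constant follows from Greenberg's approximation theorem~\cite{Greenberg} and the
lifting of formal arcs. That constant depends on the equations of the character
variety. The point of Theorem~\ref{theo:main} is that a single constant, explicit
and polynomial in $n$, works for all groups, all characters and all the rings
$\OO$ above.

Here is the arithmetic form of the result, which applies to Galois groups.

\begin{corollary}\label{cor:Galois}
  Let $L$ be a finite extension of $\Q_p$ with $p>n^2+1$, and let $t$ be a
  uniformizer of $\OO_L$. Let $T\colon\Gamma\to\OO_L/(t^N)$ be a continuous
  pseudo-character of dimension $n$ of a profinite group. If
  $N\geqslant n^2(n+3)k$, then $T$ is congruent modulo $t^k$ to the trace of a
  continuous representation $\Gamma\to\GL_n(\OO_{L'}/(t^k))$, for some finite
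  unramified extension $L'$ of $L$.
\end{corollary}

\subsection{Relation with the character variety}

Let $\Gamma$ be a finitely generated group, and let
$X_n(\Gamma)=\Hom(\Gamma,\GL_n(\C))/\!/\GL_n(\C)$, with its scheme structure. By
Procesi's theorem~\cite{Procesi76}, in the form recalled in~\cite[\S1.2]{MW}, the
points of $X_n(\Gamma)$ with values in $\C[t]/(t^N)$ are the pseudo-characters
$\Gamma\to\C[t]/(t^N)$ of dimension $n$. Thus Theorem~\ref{theo:main} says that
the jets of $X_n(\Gamma)$, at any point, lift to jets of representations after
truncation.

March\'e and Wolff~\cite{MW} studied this problem at the trivial character of
$\SL_2(\C)$. They described the Zariski-tangent space, found two obstructions
valid for every group, at orders $2$ and $3$, and showed that free groups have no
further obstruction. They also proved that formal deformations of the trivial
character come from representations, and suggested extending their results to
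other settings, such as $\GL_n(\C)$. In higher rank we do not have a list of the
obstructions, but we can say where the list ends and what satisfying it means.

A function $f\colon\Gamma\to\C$, extended linearly to $\C[\Gamma]$, is
{\em polynomial of order $\leqslant r$} if it vanishes on all products
$(\gamma_0-1)\cdots(\gamma_r-1)$.

\begin{corollary}\label{cor:obstructions}
  Let $T=n+tf_1+t^2f_2+\cdots$ be a deformation modulo $t^N$ of the trivial
  character in $X_n(\Gamma)$. Suppose that $N\geqslant n^2(n+3)k$ with
  $k\geqslant2$. Then:
  \begin{enumerate}
  \item modulo $t^k$, $T$ is the character of a deformation
    $\rho\colon\Gamma\to\GL_n(\C[t]/(t^k))$ of a unipotent representation;
  \item the tangent vector $f_1$ is polynomial of order $\leqslant n$;
  \item if $H^2(\Gamma,\C)=0$, for instance if $\Gamma$ is free, then $T$ agrees
    modulo $t^k$ with the character of a representation in $\GL_n(\C[[t]])$.
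  \end{enumerate}
  The same statements hold with $\SL_n$ in place of $\GL_n$.
\end{corollary}

Taking $k=2$, we see that there is no universal obstruction of order
$\geqslant2n^2(n+3)$: for a free group, a tangent vector which extends modulo
$t^{2n^2(n+3)}$ extends to all orders. By Proposition~\ref{prop:lower}, there are
universal obstructions of order at least~$n$.

A weaker form of Theorem~\ref{theo:main} holds for all reductive groups. The
constant now depends on the number of generators, and we have to allow roots
of~$t$.

\begin{theorem}\label{theo:reductive}
  Let $G$ be a complex reductive group and let $\Gamma$ be generated by $d$
  elements. Let $\chi$ be a point of $\Hom(\Gamma,G)/\!/G$ with values in
  $\C[t]/(t^N)$, where $N>(d\dim G+1)k$. Then for some $e\geqslant1$, the
  reduction of $\chi$ modulo $t^k$ is the character of a representation
  $\Gamma\to G(\C[t^{1/e}]/(t^k))$.
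\end{theorem}

\subsection{Further remarks}

{\bf 1.} The proof of Theorem~\ref{theo:main} is a Newton--Puiseux algorithm for
algebras with trace. We split off a semisimple subalgebra, divide its orthogonal
complement by the largest possible power of $t$, and start again. For curves
known to all orders, rescaling and passing to a slice is the method of Losik,
Michor and Rainer~\cite{LMR}. Here we only have a jet, so that $t$ is nilpotent
and the division makes no sense as it stands. The main step,
Proposition~\ref{prop:rescale}, performs it at a cost proportional to the
exponent of $t$. The costs of the successive steps then add up instead of being
multiplied.

{\bf 2.} We have not found the optimal constant. At the trivial character it lies
between $n$ and $n^2(n+3)$. When the multiplicities are bounded, $C$ is at most
linear in the number of residual constituents, whatever their dimensions.

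{\bf 3.} Without the hypothesis on $N$, item (2) of
Corollary~\ref{cor:obstructions} fails. For free groups, the largest order of a
tangent vector is the nilpotency index in the Nagata--Higman theorem, which lies
between $n(n+1)/2$ (Kuzmin~\cite{Kuzmin}) and $n^2$
(Razmyslov~\cite{Razmyslov}). Kuzmin conjectured that the lower bound is exact.
We do not settle this conjecture; we only use Razmyslov's bound.

\section{Algebras with a pseudo-character}

For $e\geqslant1$ invertible in $\kappa$ we set $\OO_e=\OO[t^{1/e}]$, the roots
of $t$ being chosen compatibly. Its Galois group $\Delta$ over $\OO$ is cyclic of
order $e$ and acts trivially on $\kappa$. In this section $A=\OO_e/(t^M)$, where
$M$ is a positive element of $\frac1e\Z$. We denote by $\m$ the maximal ideal of
$A$, and by $E$ an $A$-algebra. A central form $\tau\colon E\to A$ is
{\em faithful} if $\tau(xE)=0$ implies $x=0$.

\subsection{Idempotents}

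We will use the following formula twice. Let $\pi\in\Sy_r$ and let $Z$ be a
non-empty subset of $\{1,\ldots,r\}$. For $z\in Z$, set
$y_z=x_{\pi(z)}x_{\pi^2(z)}\cdots x_{\pi^q(z)}$, where $q\geqslant1$ is minimal
such that $\pi^q(z)\in Z$. For $\sigma\in\Sy(Z)$, the cycles of $\pi\sigma$ which
meet $Z$ are obtained by concatenating the words $y_z$, and the others are cycles
of $\pi$. Hence
\begin{equation}\label{eq:coset}
  \sum_{\sigma\in\Sy(Z)}\epsilon(\sigma)\,\tau^{\pi\sigma}(x_1,\ldots,x_r)
  =\pm\,\Pi\cdot\Phi_{|Z|}\big((y_z)_{z\in Z}\big),
\end{equation}
where $\Pi$ is the product of the traces along the cycles of $\pi$ which avoid
$Z$.

The next lemma is standard, compare~\cite[\S1.2]{BC}.

\begin{lemma}\label{lem:corner}
  Let $\tau\colon E\to A$ be a central linear form.
  \begin{enumerate}
  \item Suppose that $\tau$ is a pseudo-character of dimension $n$, and let $f$
    be an idempotent. Then $\tau(f)$ is an integer $\alpha\in\{0,\ldots,n\}$, and
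    $\tau$ restricts to a pseudo-character of dimension $\alpha$ of $fEf$, which
    is faithful if $\tau$ is.
  \item Suppose that $1=\sum_lf_l$, where the $f_l$ are orthogonal idempotents,
    and that $\tau$ restricts to a pseudo-character of dimension $\alpha_l$ of
    $f_lEf_l$ for each $l$. Then $\tau$ is a pseudo-character of dimension
    $\sum_l\alpha_l$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For an idempotent $f$ we have
  $\Phi_r(f,\ldots,f)=\tau(f)(\tau(f)-1)\cdots(\tau(f)-r+1)$. As $0,\ldots,n$ are
  distinct in $\kappa$, the case $r=n+1$ shows that $\tau(f)$ is one of these
  integers. For $x_0,\ldots,x_\alpha\in fEf$, the cycles mixing the $x_j$ with
  $1-f$ contribute zero, so that
  \[ 0=\Phi_{n+1}(x_0,\ldots,x_\alpha,1-f,\ldots,1-f)
     =(n-\alpha)!\,\Phi_{\alpha+1}(x_0,\ldots,x_\alpha). \]
  Faithfulness follows from $\tau(xy)=\tau(x\,fyf)$ for $x\in fEf$. This
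  proves~(1).

  For (2), set $r=1+\sum_l\alpha_l$. By multilinearity it is enough to evaluate
  $\Phi_r$ on elements $x_j\in Ef_{l(j)}$. There are an index $l$ and a set $Z$
  of cardinality $\alpha_l+1$ such that $l(j)=l$ for all $j\in Z$. Cut the sum
  defining $\Phi_r$ into cosets of $\Sy(Z)$ and apply~\eqref{eq:coset}. The words
  $y_z$ lie in $Ef_l$, so we may replace them by $f_ly_z\in f_lEf_l$ without
  changing any trace. Thus each coset contributes zero.
\end{proof}

\subsection{Long products}

The following result is due to Razmyslov~\cite{Razmyslov} in characteristic zero.
We include the proof in order to keep track of the denominators.

\begin{lemma}\label{lem:Razmyslov}
  Let $\tau\colon E\to A$ be a faithful pseudo-character of dimension $\alpha$,
  with $1\leqslant\alpha\leqslant n$. Then any product $u_1\cdots u_{\alpha^2}$
  of elements of $E$ is an $\OO$-linear combination of terms
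  \[ \tau(v_1)\cdots\tau(v_r)\,v_0,\qquad r\geqslant1, \]
  where $v_0,\ldots,v_r$ are words in which each $u_l$ is used exactly once in
  total, and only $v_0$ may be empty.
\end{lemma}
\begin{proof}
  Set $m=\alpha^2+1$. As $m!$ is invertible in $\OO$, the algebra $\OO[\Sy_m]$ is
  a product of matrix algebras indexed by the Young diagrams with $m$ boxes. Let
  $I_-$ and $I_+$ be the two-sided ideals generated by the antisymmetrizer and by
  the symmetrizer of $\Sy_{\alpha+1}$. They consist of the factors whose diagram
  has more than $\alpha$ rows, respectively more than $\alpha$ columns. As
  $m>\alpha^2$, their sum is $\OO[\Sy_m]$. By~\eqref{eq:coset}, the linear map
  $\pi\mapsto\tau^\pi(u_1,\ldots,u_m)$ vanishes on $I_-$.

  Write the cycle $\gamma=(1\,2\,\cdots\,m)$ as $x+y$, with $x\in I_-$ and
  $y\in I_+$. The automorphism $\pi\mapsto\epsilon(\pi)\pi$ maps $y$ to some
  $y^*\in I_-$. All $m$-cycles have signature $(-1)^{m-1}$, so the element
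  $x+(-1)^{m-1}y^*$ of $I_-$ is the sum of $\gamma$ and of a combination of
  permutations with at least two cycles. This gives an identity
  $\tau(u_1\cdots u_{m-1}u_m)=\tau(w\,u_m)$, where $w$ has the required form and
  does not depend on $u_m$. We conclude by faithfulness.
\end{proof}

Let $\tau$ be a faithful pseudo-character of dimension $n$ of $E$, and set
\[ J=\{x\in E\mid\tau(xE)\subset\m\}. \]
Lemma~\ref{lem:Razmyslov} gives $J^{n^2}\subset\m E$, hence the ideal $J$ is
nilpotent. The reduction of $\tau$ modulo $\m$ is the trace of a semisimple
representation over $\kappa$. Its multiplicities are non-zero in $\kappa$, so its
kernel is $J$. Therefore $E/J$ is a product of matrix algebras over $\kappa$.

\subsection{Frames}

From now on $\tau$ is a faithful pseudo-character of dimension $n$, the group
$\Delta$ acts on $E$ by semilinear ring automorphisms, and $\tau$ is
equivariant. We will say that $(E,\tau)$ is a {\em $\Delta$-algebra}. A
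{\em frame} of $E$ consists of:
\begin{itemize}
\item a free $\OO$-module $V$ of rank $n$ with a linear action of $\Delta$;
\item a $\Delta$-stable unital subalgebra $S\subset\End(V)$, isomorphic to a
  product of matrix algebras over $\OO$;
\item an equivariant morphism of $\OO$-algebras $\iota\colon S\to E$ such that
  $\tau\circ\iota=\tr_V$.
\end{itemize}
The {\em multiplicities} of the frame are the ranks in $V$ of the primitive
idempotents of $S$, one for each factor. They are units in $\OO$, so the trace
form of $S$ is perfect. It follows that $S\otimes_\OO A\to E$ is injective. We
denote its image by $B$, and we have a $\Delta$-stable decomposition of
$B$-bimodules
\[ E=B\oplus W,\qquad W=\{w\in E\mid\tau(wB)=0\}. \]
For the same reason $S/tS\to E/J$ is injective. We call the frame {\em complete}
if this map is bijective. In that case $E=B+J$, hence $W\subset J$.

To build frames we need an equivariant form of the Wedderburn--Malcev theorem,
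which goes back to Taft~\cite{Taft} over a field.

\begin{lemma}\label{lem:Malcev}
  Let $S$ be a product of matrix algebras over $\OO$ and let $F$ be an
  $\OO$-algebra, both with an $\OO$-linear action of $\Delta$. Let
  $\mathfrak n\subset F$ be a stable nilpotent ideal. Then every equivariant
  morphism $S\to F/\mathfrak n$ lifts to an equivariant morphism $S\to F$, and
  two such lifts are conjugate by an invariant element of $1+\mathfrak n$.
\end{lemma}
\begin{proof}
  The order of $\Delta$ is invertible, so we may average over $\Delta$. By
  induction we may suppose that $\mathfrak n^2=0$. Choose an $\OO$-linear lift
  and average it. Its failure to be multiplicative is an invariant Hochschild
  $2$-cocycle with values in $\mathfrak n$. As $S$ is separable and free over
  $\OO$, it is the coboundary of a cochain, which we average and use to correct
  the lift. Likewise, two lifts differ by an invariant derivation, which is the
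  inner derivation of an invariant element of $\mathfrak n$.
\end{proof}

\begin{lemma}\label{lem:complete}
  For every frame $(V,S,\iota)$ there is a complete frame $(V',S',\iota')$ with
  $B\subset B'$. Their multiplicities satisfy
  $\max_j\alpha'_j\leqslant\max_i\alpha_i$ and
  $\sum_j\alpha_j'^{\,2}\leqslant\sum_i\alpha_i^2$.
\end{lemma}
\begin{proof}
  A generator $\delta$ of $\Delta$ acts $\kappa$-linearly on $E/J$. It permutes
  the simple factors and preserves their multiplicities in $\tau$ modulo $\m$.
  The factors in an orbit of length $m$ may be identified with $M_l(\kappa)$ in
  such a way that
  \[ \delta(x_1,\ldots,x_m)=(gx_mg^{-1},x_1,\ldots,x_{m-1}) \]
  for some matrix $g$. As $g^{e/m}$ is scalar, we may assume that $g^{e/m}=1$,
  and then that $g$ is diagonal. Lift its entries to roots of unity in $\OO$. The
  same formula now defines an action of $\Delta$ on $M_l(\OO)^m$. It is induced
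  by the action on $(\OO^l)^m$ given by
  $\delta(v_1,\ldots,v_m)=(gv_m,v_1,\ldots,v_{m-1})$. Let $S'$ be the product of
  these algebras over all orbits, and let $V'$ be the sum of these modules, each
  repeated according to its multiplicity. Then $V'$ has rank $n$, and
  $S'/tS'=E/J$ equivariantly.

  Lemma~\ref{lem:Malcev} provides an equivariant lift $\iota'\colon S'\to E$. The
  central forms $\tau\circ\iota'$ and $\tr_{V'}$ agree modulo $\m$, and by
  Lemma~\ref{lem:corner} both take values in $\{0,\ldots,n\}$ on idempotents.
  Hence they agree on idempotents, and they are equal.

  Choose an integer $q\geqslant M$. By Lemma~\ref{lem:Malcev} again, the map
  $S\to E/J=S'/tS'$ lifts to an equivariant morphism $S\to S'/t^qS'$. Its
  composition with $\iota'$ agrees with $\iota$ modulo $J$, so the two are
  conjugate by an invariant unit. After conjugating $\iota'$, we have
  $B\subset B'$.

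  Finally, suppose that a primitive idempotent of the $i$-th factor of $S$ has
  rank $c_{ij}$ in the $j$-th factor of $E/J$. Then
  $\alpha_i=\sum_jc_{ij}\alpha'_j$, and for each $j$ some $c_{ij}$ is non-zero.
  Both inequalities follow.
\end{proof}

\section{Lifting deformations}

We now prove Theorem~\ref{theo:main}. We may assume that $N=Ck$, and we set
$D=C-1$. Let $\ell\in[0,k]$ be a rational number. A {\em model of depth $\ell$}
consists of:
\begin{itemize}
\item an integer $e$, invertible in $\kappa$, with $e\ell\in\Z$;
\item a $\Delta$-algebra $(E,\tau)$ over $A=\OO_e/(t^M)$, where $M=N-D\ell$;
\item a frame of $E$, whose multiplicities are at most $a$ and have sum of
  squares at most $b$;
\item a morphism of $\OO$-algebras $\varphi\colon R\to E^\Delta$ such that
  \begin{equation}\label{eq:depth}
    \tau\circ\varphi\equiv T\pmod{t^M}\quad\text{and}\quad
    \varphi(R)\subset B+t^\ell E.
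  \end{equation}
\end{itemize}
Observe that $M\geqslant k$, with equality when $\ell=k$. Two operations preserve
models. We may complete the frame by Lemma~\ref{lem:complete}. We may also
replace $e$ by a multiple $e'$ invertible in $\kappa$, by extending scalars to
$\OO_{e'}$; faithfulness is kept because $\OO_{e'}$ is free over $\OO_e$.

\subsection{Rescaling}

We denote by $W^j$ the $A$-module spanned by the products of $j$ elements of $W$,
with the convention $W^0=B$.

\begin{proposition}\label{prop:rescale}
  Consider a model of depth $\ell$. Let $\lambda\in\frac1e\Z$ be such that
  $0<\lambda\leqslant k-\ell$ and
  \begin{equation}\label{eq:slope}
    \tau(W^j)\subset t^{j\lambda}A\quad\text{for }1\leqslant j\leqslant b.
  \end{equation}
  Then there is a model of depth $\ell+\lambda$ with the same $V$ and $S$.
  Moreover, if one of the inclusions~\eqref{eq:slope} is an equality, then the
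  frame of the new model is not complete.
\end{proposition}

The idea is to adjoin $t^{-\lambda}W$ to $E$. The next lemma shows that the
denominators which arise are bounded.

\begin{lemma}\label{lem:stable}
  Under the hypothesis~\eqref{eq:slope}, the $B$-bimodule $P=t^\lambda B+W$
  satisfies $P^b=t^\lambda P^{b-1}$, and $\tau(P^j)\subset t^{j\lambda}A$ for all
  $j\geqslant0$. Here $P^0=B$.
\end{lemma}
\begin{proof}
  We have $P^j=\sum_{i=0}^jt^{(j-i)\lambda}W^i$. For the first assertion it is
  therefore enough to prove that
  \begin{equation}\label{eq:reduction}
    W^b\subset\sum_{i<b}t^{(b-i)\lambda}W^i.
  \end{equation}
  Choose a primitive idempotent $f_i$ in each factor of $B$, and let
  $\alpha_i=\tau(f_i)$ be the corresponding multiplicity. As $B=\sum_iBf_iB$, the
  module $W^b$ is spanned by products $xw_1\cdots w_by$ with $x,y\in B$ and
  $w_l\in f_{i_{l-1}}Wf_{i_l}$. Since $b\geqslant\sum_i\alpha_i^2$, some index
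  $i$ occurs at least $\alpha_i^2+1$ times among $i_0,\ldots,i_b$. So the product
  contains $\alpha_i^2$ consecutive non-empty blocks of letters $w_l$, each lying
  in $f_iEf_i$. We apply Lemma~\ref{lem:Razmyslov} to these blocks, as
  Lemma~\ref{lem:corner} allows. In each resulting term, a certain number
  $q\geqslant1$ of the letters $w_l$ have moved inside traces.
  By~\eqref{eq:slope}, this term belongs to $t^{q\lambda}W^{b-q}$. This
  proves~\eqref{eq:reduction}.

  The second assertion follows from~\eqref{eq:slope} if $j\leqslant b$, and from
  $P^j=t^{(j-b)\lambda}P^b$ if $j>b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rescale}]
  Set $M'=M-D\lambda\geqslant k$ and $A'=\OO_e/(t^{M'})$. If $b=1$,
  then~\eqref{eq:reduction} gives $W=0$ and we may take $E'=E/t^{M'}E$. No
  equality occurs in~\eqref{eq:slope} in that case, since $\lambda<M$. We now
  suppose that $b\geqslant2$, and we set
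  \[ c=b-1,\qquad s=t^{c\lambda},\qquad L=P^c. \]
  By Lemma~\ref{lem:stable}, we have $L\cdot L=sL$ and $\tau(L^r)\subset s^rA$.
  An element $x\in L$ will play the role of the fraction $x/s$.

  \smallskip
  {\em The new algebra.} Let $1\leqslant r\leqslant a+3$, so that
  $rc\leqslant D$. For $x_1,\ldots,x_r\in L$, the quotient
  $s^{-r}\tau(x_1\cdots x_r)$ is well defined modulo $t^{M-rc\lambda}$. Hence we
  may set
  \[ [x_1,\ldots,x_r]=s^{-r}\tau(x_1\cdots x_r)\in A'. \]
  This bracket is multilinear and invariant under cyclic permutations. If $z\in L$
  satisfies $x_1x_2=sz$, then
  \begin{equation}\label{eq:contract}
    [x_1,x_2,x_3,\ldots,x_r]=[z,x_3,\ldots,x_r].
  \end{equation}
  Let $K=\{x\in L\mid[x,y]=0\text{ for all }y\in L\}$. The quotient $E'=L/K$ is
  an $A'$-module. For $x,y\in L$, choose $z\in L$ with $xy=sz$ and let $x*y$ be
  the class of $z$ in $E'$. By~\eqref{eq:contract}, this class is characterized
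  by
  \[ [x*y,u]=[x,y,u]\quad\text{for all }u\in L. \]
  So it does not depend on $z$, and it is bilinear in $x$ and $y$. The right hand
  side equals both $[x,y*u]$ and $[y,u*x]$, hence it vanishes if $x$ or $y$ lies
  in $K$. Thus $*$ is a product on $E'$. It is associative, because $(x*y)*z$ and
  $x*(y*z)$ both pair with $u$ to give $[x,y,z,u]$; here we use $a+3\geqslant4$.
  The class of $s\in L$ is a unit element.

  The formula $\tau'(x)=[x]=[x,s]$ defines a linear form $\tau'\colon E'\to A'$.
  By~\eqref{eq:contract} we have
  \begin{equation}\label{eq:newtrace}
    \tau'(x_1*\cdots*x_r)=[x_1,\ldots,x_r]\quad\text{for }r\leqslant a+3.
  \end{equation}
  In particular $\tau'$ is central and faithful.

  \smallskip
  {\em The map from $E$ to $E'$.} We have $sB\subset L$ and
  $t^{(c-1)\lambda}W\subset L$. Therefore $sE\subset L$, and we let $\psi(x)$ be
  the class of $sx$. This defines a morphism of algebras $\psi\colon E\to E'$
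  with $\tau'\circ\psi\equiv\tau$ modulo $t^{M'}$. For $w\in W$, let $w'$ be the
  class of $t^{(c-1)\lambda}w$. Then
  \begin{equation}\label{eq:divisible}
    \psi(w)=t^\lambda w'.
  \end{equation}

  \smallskip
  {\em The Frobenius identity.} Let $f$ be a primitive idempotent of $B$, and let
  $\alpha=\tau(f)\leqslant a$. The algebra $\psi(f)*E'*\psi(f)$ is the image of
  $fLf\subset fEf$. Take $x_0,\ldots,x_\alpha\in fLf$. By~\eqref{eq:newtrace},
  the value of $\Phi_{\alpha+1}$ for $\tau'$ on their classes is obtained by
  dividing by $s^{\alpha+1}$ its value for $\tau$, and reducing modulo $t^{M'}$.
  It vanishes, by Lemma~\ref{lem:corner}\,(1). As $1$ is a sum of orthogonal
  primitive idempotents of $B$, Lemma~\ref{lem:corner}\,(2) shows that $\tau'$ is
  a pseudo-character of dimension~$n$.

  \smallskip
  {\em The new model.} For $\delta\in\Delta$, the quotient $s/\delta(s)$, computed
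  in the fraction field of $\OO_e$, is a root of unity in $\OO$. The module $L$
  is $\Delta$-stable, and we twist the action by setting
  $\delta\cdot x=(s/\delta(s))\,\delta(x)$. For this action the brackets are
  equivariant, and the relation $xy=sz$ is preserved. So $(E',\tau')$ is a
  $\Delta$-algebra and $\psi$ is equivariant. We give $E'$ the frame
  $(V,S,\psi\circ\iota)$, for which $B'=\psi(B)$, and we set
  $\varphi'=\psi\circ\varphi$. By~\eqref{eq:depth} and~\eqref{eq:divisible},
  \[ \varphi'(R)\subset\psi(B+t^\ell W)\subset B'+t^{\ell+\lambda}E'. \]
  We have obtained a model of depth $\ell+\lambda$.

  \smallskip
  {\em The case of equality.} Let $w_1,\ldots,w_b\in W$. For $j\leqslant c$, an
  induction shows that $w_1'*\cdots*w_j'$ is the class of
  $t^{(c-j)\lambda}w_1\cdots w_j$. We deduce that
  \[ \tau'(w_1'*\cdots*w_j')=t^{-j\lambda}\tau(w_1\cdots w_j) \]
  for $j\leqslant c$, and also for $j=b$ by using~\eqref{eq:newtrace} with $r=2$.
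  If equality holds in~\eqref{eq:slope} for some $j$, we can choose the $w_i$ so
  that this trace is a unit. On the other hand the $w_i'$ are orthogonal to $B'$,
  because the $w_i$ are orthogonal to $B$. If the new frame were complete, they
  would lie in the ideal $J'$ of $E'$, and this trace would not be a unit.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

We start with $e=1$ and with the quotient $E$ of $R/t^NR$ by the ideal
$\{x\mid T(xR)=0\}$. This algebra has the frame given by $V=\OO^n$ and $S=\OO$.
We complete it by Lemma~\ref{lem:complete}. The multiplicities are then those of
$T$ modulo $t$, so we have a model of depth~$0$.

Suppose that we have a model of depth $\ell<k$ with a complete frame. Let $v_j$
be the valuation of the ideal $\tau(W^j)$ of $A$, where $t$ has valuation $1$ and
the zero ideal has valuation $+\infty$. As $W\subset J$, we have $v_j>0$ for
$j\geqslant1$. Set
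\[ \lambda=\min\Big(k-\ell,\ v_1,\ \frac{v_2}2,\ \ldots,\ \frac{v_b}b\Big). \]
The denominator of $\lambda$ divides $ej$ for some $j\leqslant b\leqslant n^2$,
so it is invertible in $\kappa$. After enlarging $e$, we may apply
Proposition~\ref{prop:rescale}. Either $\lambda=k-\ell$ and we get a model of
depth $k$, or the new frame is not complete. In the second case we complete it,
which increases the rank of $S$, and we repeat the operation. The rank of $S$ is
at most $n^2$, so we eventually reach a model of depth~$k$.

For this model $M=k$, so that $t^kE=0$, and~\eqref{eq:depth} tells us that
$\varphi$ takes values in $B^\Delta$. It remains to come back from $\OO_e$ to
$\OO$. Set
\[ H=(S\otimes_\OO\OO_e)^\Delta,\qquad V_0=(V\otimes_\OO\OO_e)^\Delta. \]
Taking invariants under $\Delta$ is an exact functor, hence $B^\Delta=H/t^kH$. By
Galois descent over the fraction fields, $V_0$ is a free $\OO$-module of rank
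$n$, and a basis of $V_0$ is a basis of $V\otimes\OO_e[1/t]$. So $H$ acts on
$V_0$ with the same traces as on $V\otimes\OO_e$. The composition
\[ \rho\colon R\xrightarrow{\ \varphi\ }H/t^kH\longrightarrow\End(V_0/t^kV_0) \]
has trace $\tau\circ\varphi$, which is $T$ modulo $t^k$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Galois}]
  The map $T$ is continuous with values in a finite set, so it factors through a
  finite quotient $\Gamma'$ of $\Gamma$. Apply Theorem~\ref{theo:main} to
  $R=\OO[\Gamma']$, where $\OO$ is the ring of integers of the completed maximal
  unramified extension of $L$. The resulting representation of $\Gamma'$ has
  finitely many entries. They all lie in $\OO_{L'}/(t^k)$ for some finite
  unramified extension~$L'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obstructions}]
  Theorem~\ref{theo:main} gives a representation $\rho$ over $\C[t]/(t^k)$. Its
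  reduction $\rho_0$ modulo $t$ has trivial character, so we may assume that it
  is upper triangular and unipotent. This is~(1).

  Modulo $t^2$, write $\rho(\gamma_j)-1=x_j+ty_j$, where $x_j$ is strictly upper
  triangular. Then
  \[ f_1\big((\gamma_0-1)\cdots(\gamma_n-1)\big)
     =\sum_{j=0}^n\tr(y_j\,x_{j+1}\cdots x_n\,x_0\cdots x_{j-1}). \]
  Each term contains a product of $n$ strictly upper triangular matrices, hence
  vanishes. This is~(2).

  The successive obstructions to lifting $\rho$ to $\C[[t]]$ lie in
  $H^2(\Gamma,\operatorname{ad}\rho_0)$. The module $\operatorname{ad}\rho_0$ has
  a filtration with trivial quotients, so this group is zero if
  $H^2(\Gamma,\C)=0$. This is~(3).

  Finally, Newton's formulas express $\det\rho(\gamma)$ in terms of the traces of
  the powers of $\rho(\gamma)$. So $\rho$ takes values in $\SL_n$ if $T$ is a jet
  of the $\SL_n$-character variety, and the rest of the proof is unchanged.
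\end{proof}

\section{Obstructions and other groups}

\subsection{A late obstruction}

We prove Proposition~\ref{prop:lower}. Let $\Gamma$ be the free group on
$\gamma_1,\ldots,\gamma_d$ with $d=n^2+1$, and set $\theta=t^{k-1}$. Define
$\sigma\colon\Gamma\to\GL_{d+1}(\OO)$ by
\[ \sigma(\gamma_i)=1+E_{0i}+\theta E_{i0}, \]
where the $E_{ij}$, for $0\leqslant i,j\leqslant d$, are the elementary matrices.
Set $T(\gamma)=\tr\sigma(\gamma)-(d+1-n)$ and extend $T$ linearly to
$\OO[\Gamma]$. Then $T(1)=n$, and $T(\gamma)\equiv n$ modulo $t$. On the
augmentation ideal $I$ we have $T=\tr\sigma$.

Let us check that $T$ is a pseudo-character modulo $\theta^n$. Since
\[ \Phi_{n+1}(x_1,\ldots,x_n,1)=(T(1)-n)\,\Phi_n(x_1,\ldots,x_n)=0, \]
it is enough to evaluate $\Phi_{n+1}$ on $x_0,\ldots,x_n\in I$. The value is then
the coefficient of $z_0\cdots z_n$ in the sum of the principal minors of size
$n+1$ of the matrix $\sum_jz_j\sigma(x_j)$. As
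$I=\sum_i(\gamma_i-1)\OO[\Gamma]$, the rows $1,\ldots,d$ of this matrix are
divisible by $\theta$. Each minor uses at least $n$ of these rows, so it is
divisible by $\theta^n$.

On the other hand, the $d\times d$ matrix with entries
$T\big((\gamma_i-1)(\gamma_j-1)\big)$ is $2\theta$ times the identity. Over
$\OO/(t^k)$, its image is isomorphic to $\kappa^d$. If $T$ were the trace of a
representation modulo $t^k$, this matrix would factor through the module
$M_n(\OO/(t^k))$, and its image would be generated by $n^2$ elements. This is
impossible as $d>n^2$. \qed

\subsection{Proof of Theorem~\ref{theo:reductive}}

We use two results on integral closures of ideals in a finitely generated
$\C$-algebra $\mathcal A$. The first one is the Brian\c con--Skoda theorem, in
the form of Lipman and Sathaye~\cite{LS}: if $\mathcal A$ is regular of dimension
$m$ and $g$ is integral over an ideal $\mathcal J$, then $g^m\in\mathcal J$. The
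second one is the valuative criterion~\cite{LT}: if $g$ is not integral over
$\mathcal J$, there is a morphism $\nu\colon\mathcal A\to\C[[u]]$ such that
$\nu(g)$ has smaller valuation than every element of $\nu(\mathcal J)$.

The algebra $\mathcal A=\C[G^d][t]$ is regular of dimension $m=d\dim G+1$. Let
$I\subset\C[G^d]$ be the ideal defining $\Hom(\Gamma,G)$. Choose generators $h_i$
of $\C[G^d]^G$, and polynomials $\chi_i\in\C[t]$ lifting the values $\chi(h_i)$.
Let $\mathcal J\subset\mathcal A$ be generated by $I$, by $t^N$ and by the
elements $h_i-\chi_i$. Applying the Reynolds operator, we see that
$\mathcal J\cap\mathcal A^G$ is generated by $I^G$, by $t^N$ and by the
$h_i-\chi_i$. So this ideal is killed by the map
$\mathcal A^G\to\C[t]/(t^N)$ which $\chi$ defines. As $N>mk$, it follows that
$t^{mk}\notin\mathcal J$.

Hence $t^k$ is not integral over $\mathcal J$. Let $\nu$ be given by the
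valuative criterion. The valuation $e$ of $\nu(t)$ is finite, and it is positive
because $t^N\in\mathcal J$. After a change of variable we have $\nu(t)=u^e$, and
$\nu(\mathcal J)\subset(u^{ek})$. Modulo $u^{ek}$, the point $\nu$ of $G^d$
satisfies the equations $I$, so it defines a representation of $\Gamma$. It also
satisfies $h_i=\chi_i$, so its character is $\chi$. \qed

\begin{thebibliography}{99}

\bibitem{BC} J.~Bella\"iche and G.~Chenevier, {\em Families of Galois
representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem{Greenberg} M.~J. Greenberg, Rational points in Henselian discrete
valuation rings, {\em Publ. Math. IH\'ES} 31 (1966), 59--64.

\bibitem{Kuzmin} E.~N. Kuzmin, On the Nagata--Higman theorem (in Russian), in
{\em Mathematical Structures, Computational Mathematics, Mathematical Modelling},
Sofia, 1975, 101--107.

\bibitem{LT} M.~Lejeune-Jalabert and B.~Teissier, Cl\^oture int\'egrale des
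id\'eaux et \'equisingularit\'e, {\em Ann. Fac. Sci. Toulouse Math.} 17 (2008),
781--859.

\bibitem{LS} J.~Lipman and A.~Sathaye, Jacobian ideals and a theorem of
Brian\c con--Skoda, {\em Michigan Math. J.} 28 (1981), 199--222.

\bibitem{LMR} M.~Losik, P.~W. Michor and A.~Rainer, A generalization of
Puiseux's theorem and lifting curves over invariants, arXiv:0904.2068.

\bibitem{MW} J.~March\'e and M.~Wolff, The parallelogram identity on groups and
deformations of the trivial character in $\SL_2(\C)$, arXiv:1805.06293.

\bibitem{Nyssen} L.~Nyssen, Pseudo-repr\'esentations, {\em Math. Ann.} 306
(1996), 257--283.

\bibitem{OW} A.~Ophir and A.~Weiss, On Ribet's lemma for $\GL_2$ modulo prime
powers, arXiv:2111.01559.

\bibitem{Procesi76} C.~Procesi, The invariant theory of $n\times n$ matrices,
{\em Adv. Math.} 19 (1976), 306--381.

\bibitem{Procesi87} C.~Procesi, A formal inverse to the Cayley--Hamilton theorem,
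{\em J. Algebra} 107 (1987), 63--74.

\bibitem{Razmyslov} Yu.~P. Razmyslov, Trace identities of full matrix algebras
over a field of characteristic zero, {\em Izv. Akad. Nauk SSSR Ser. Mat.} 38
(1974), 723--756.

\bibitem{Rouquier} R.~Rouquier, Caract\'erisation des caract\`eres et
pseudo-caract\`eres, {\em J. Algebra} 180 (1996), 571--586.

\bibitem{Taft} E.~J. Taft, Invariant Wedderburn factors, {\em Illinois J. Math.}
1 (1957), 565--573.

\bibitem{Taylor} R.~Taylor, Galois representations associated to Siegel modular
forms of low weight, {\em Duke Math. J.} 63 (1991), 281--332.

\end{thebibliography}

\end{document}
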